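\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Int}{Int}
\newcommand{\kk}{\mathrm{k}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\bGamma}{{\boldsymbol\Gamma}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}

\title{Fukaya categories of weighted surfaces via arcs alone}
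\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mamaev associates an $A_\infty$-category to a system of arcs on a surface with coefficients in dg-categories, and proves that its triangulated envelope is the same for all full systems.
That proof passes through a Fukaya category of immersed curves.
We give a short proof, in the same generality, that uses only embedded arcs.
The $A_\infty$-relations come from a sign-reversing pairing of the ways to shorten a word of boundary paths, and the invariance from adding and removing arcs.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section*{Introduction}

Let $S$ be a compact oriented surface without closed components, $Q\subset S$ a finite set, $\eta$ a line field on $S$, and $\kk$ a commutative ring.
Points and paths in $S\setminus Q$, together with the homotopies that cross $Q$ only positively, form a 2-category $\cP_2^+(S,Q)$.
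Following Mamaev~\cite{M26}, we call a strict 2-functor $\cC$ from $\cP_2^+(S,Q)$ to small dg-categories over $\kk$ a \emph{weighted system}, and $(S,Q,\eta;\cC)$ a \emph{weighted surface}.
The topological Fukaya category of a weighted surface is built in \cite{M26} from a choice of arcs.

\medskip
\begin{center}\emph{
We show that this category is well defined by an argument involving only arcs.
}\end{center}
\medskip

\subsection*{Topological Fukaya category}
An \emph{arc brane} is a graded arc $\gamma$ with an object of the fibre $\cC_{\gamma(0)}$.
An \emph{arc brane system} $\bGamma$ is a set of arc branes on at most countably many disjoint arcs.
It is \emph{full} if the arcs divide $S$ into discs with at most one point of $Q$ each, and the objects chosen on every arc generate the fibre.
Boundary paths and immersed polygons define morphism spaces and operations $\mu^n$ on $\bGamma$.
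The result is denoted by $\cV_\bGamma$, see \S\ref{ss:category}.

\begin{theorem}[{Mamaev~\cite[Theorem 1]{M26}}]\label{t:main}
Let $(S,Q,\eta;\cC)$ be a weighted surface.
\begin{enumerate}
\item For every arc brane system $\bGamma$ the operations $\mu^n$ make $\cV_\bGamma$ a strictly unital $\ZZ$-graded $A_\infty$-category over $\kk$.
\item If $\bGamma$ and $\bGamma'$ are full, then the strictly unital $A_\infty$-categories $\Tw\cV_\bGamma$ and $\Tw\cV_{\bGamma'}$ are homotopy equivalent.
\end{enumerate}
\end{theorem}

Here $\Tw$ denotes twisted complexes, with no idempotent completion.
A \emph{homotopy equivalence} is a strictly unital $A_\infty$-functor that is a chain homotopy equivalence on morphism complexes and essentially surjective on $H^0$.
Categories are homotopy equivalent if a zigzag of such functors connects them.
Our zigzag consists of inclusions of full subcategories.

Theorem~\ref{t:main} is what makes the topological Fukaya category an invariant of the weighted surface.
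In \cite{M26} it is deduced from an embedding into a geometric Fukaya category.
The construction occupies \cite[\S\S3--6]{M26} and involves Liouville forms, a Chekanov--Eliashberg algebra with dg-coefficients, perturbations of immersed curves, and a passage from $A_\infty$-pre-categories to $A_\infty$-categories.
We need none of this, and take only definitions from \cite{M26}.
The other theorems of that paper, on mirror symmetry and on the geometric category itself, are not reproved here.

\subsection*{The argument}
Write the inputs of an operation as a word of boundary paths separated by bars.
Apart from the differential of the fibres, every operation erases a block of odd degree, which is either a bar or the boundary of a polygon.
After a rescaling, its sign is given by the degree of what stands to the right of the block.
The terms of an $A_\infty$-relation are the ways of erasing twice, and we arrange them in pairs of opposite sign.
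The coefficients in a pair agree because a disc can be swept out positively in only one way.
This gives (1).

An arc added to a full system splits a disc in two, and one of the halves misses $Q$.
The weight of that half is invertible, so the new arc is a twisted complex of the old ones.
A surgery connects any two finite full systems by additions and removals of arcs through full systems.
This gives (2), and no category containing two intersecting arcs is ever needed.

\subsection*{Earlier work}
The model for this proof is Haiden--Katzarkov--Kontsevich~\cite[\S3]{HKK17}, who treat constant coefficients in a field with $Q\subset\partial S$; see also Bocklandt~\cite{B16}.
The twisted complex in Lemma~\ref{l:face} is theirs, and its version with coefficients appears in \cite[\S6.6.2]{M26}.
Mamaev remarks that (1) could be checked along the lines of \cite[Proposition 3.1]{HKK17}, but does not carry this out.
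Cutting and gluing polygons is the usual way to verify such relations, see Bocklandt--van de Kreeke~\cite{BvdK23}, Haiden~\cite{H21}, and Barmeier--Schroll--Wang~\cite{BSW24}.
Invariance by adding and removing arcs goes back to \cite{HKK17} and is also used by Opper--Zvonareva~\cite{OZ22}.
The surgery is that of Hatcher~\cite{H91}, and \cite[\S6.6.3]{M26} applies it inside the geometric category.

What we add is a bookkeeping that treats all signs and all polygons, including monogons and bigons, uniformly; Lemma~\ref{l:sweep}, which disposes of the coefficients; and the observation that the surgery makes the geometric category unnecessary for Theorem~\ref{t:main}.

\subsection*{Structure of the paper}
In \S\ref{s:definition} we recall the definition of $\cV_\bGamma$ and prove two lemmas about discs.
In \S\ref{s:relations} we prove Theorem~\ref{t:main}\,(1), and in \S\ref{s:invariance} we prove Theorem~\ref{t:main}\,(2).

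\subsection*{Conventions}
Paths, words, and compositions are read from right to left.
Exponents of $-1$ are computed modulo $2$.
The $A_\infty$-relations are
\[
\sum_{0\le i<j\le n}(-1)^{\dagger_i}\mu^{n-j+i+1}\big(a^n,\dots,a^{j+1},\mu^{j-i}(a^j,\dots,a^{i+1}),a^i,\dots,a^1\big)=0,
\qquad \dagger_i=\sum_{k\le i}(|a^k|-1).
\]
A strict unit $e$ has degree zero, satisfies $\mu^2(a,e)=a=(-1)^{|a|}\mu^2(e,a)$, and makes $\mu^n$ vanish for $n\ne2$.
A dg-category is an $A_\infty$-category with $\mu^1(a)=(-1)^{|a|}da$ and $\mu^2(b,a)=(-1)^{|a|}b\cdot a$.

\section{Topological Fukaya category}\label{s:definition}
In \S\ref{ss:weighted} we describe the coefficients, in \S\ref{ss:arcs} the arcs and polygons, and in \S\ref{ss:category} the operations.

\subsection{Weighted systems of dg-categories}\label{ss:weighted}

\subsubsection{Positive homotopies}
The objects of $\cP_2^+(S,Q)$ are the points of $S\setminus Q$.
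The 1-morphisms are smooth paths in $S\setminus Q$ up to \emph{thin} homotopy, that is, homotopy of rank at most one.
Paths and homotopies are stationary near the boundary of their domains.
Reparametrisation and backtracking are thin, so all 1-morphisms are invertible.

A 2-morphism $\alpha\Rightarrow\beta$ is represented by a homotopy rel endpoints in $S$ that is \emph{positive}: it is an orientation-preserving local diffeomorphism at each preimage of $Q$.
The square is oriented so that $\beta$ follows its boundary orientation.
Two positive homotopies are identified if they are joined by a family of positive homotopies whose sources and targets move by thin homotopies.
A 2-morphism that misses $Q$ is invertible.
We denote whiskering by juxtaposition.

\begin{lemma}\label{l:sweep}
Let $\Pi\subset\RR^2$ be a closed disc, possibly with corners, and $F\subset\Int\Pi$ a finite set.
Let $\alpha,\beta$ be 1-morphisms of $\cP_2^+(\Pi,F)$ with the same endpoints such that $\alpha^{-1}\beta$ is conjugate to the positively oriented boundary loop.
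Then there is exactly one 2-morphism $\alpha\Rightarrow\beta$.
\end{lemma}

\begin{proof}
Whiskering is bijective on 2-morphisms, so we may take $\alpha$ constant and $\beta$ a fixed monotone parametrisation of $\partial\Pi$.
A parametrisation of $\Pi$ gives existence.

Let $\sigma_0,\sigma_1$ be positive homotopies from $\alpha$ to $\beta$.
They have degree one, so each takes every value $q\in F$ exactly once.
Choose disjoint embedded rays $r_q$ from the points $q\in F$, each crossing $\partial\Pi$ once and transverse to $\beta,\sigma_0,\sigma_1$.
The compact 1-manifold $\sigma_i^{-1}(r_q)$ has exactly two boundary points, so it contains a segment from $\sigma_i^{-1}(q)$ to the point $\beta^{-1}(r_q)$ on the edge of the square.
These segments are disjoint and can be shrunk towards the edge by an isotopy of the square.
We may therefore assume that they are the same for $i=0,1$.

Near the segment belonging to $q$, interpolate linearly between $\sigma_0$ and $\sigma_1$ in coordinates in which $r_q$ is a half-axis.
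Both maps send the segment into this half-axis, and at its inner end their derivatives are triangular with positive diagonal.
So $q$ keeps a single positive preimage, and we may assume that $\sigma_0=\sigma_1$ near all the segments.
The rest of the square is a disc, which both maps send to the aspherical space $\Pi\setminus F$.
On it they are homotopic rel boundary.
\end{proof}

\subsubsection{Coefficients}
A weighted system $\cC$ assigns, strictly functorially, a dg-category $\cC_p$ to each point, a dg-functor $\cC(\alpha)$ to each 1-morphism, and a closed natural transformation $\cC(\sigma)$ of degree zero to each 2-morphism.
For $\alpha\colon p\to q$, $M\in\cC_p$, and $N\in\cC_q$ put
\[
\cC_\alpha(M,N)=\cC_q(\cC(\alpha)M,N).
\]
The product of $\psi\in\cC_\beta(N,K)$ and $\ph\in\cC_\alpha(M,N)$ is $\psi\ph=\psi\cdot\cC(\beta)\ph\in\cC_{\beta\alpha}(M,K)$.
It is associative and obeys the Leibniz rule.
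A 2-morphism $\sigma\colon\alpha\Rightarrow\alpha'$ gives the chain map $\sigma^*\colon\cC_{\alpha'}(M,N)\to\cC_\alpha(M,N)$, $\ph\mapsto\ph\cdot\cC(\sigma)_M$.
Functoriality of $\cC$ and naturality of $\cC(\sigma)$ give
\begin{equation}\label{e:whisker}
(\tau\circ\sigma)^*=\sigma^*\tau^*,\qquad
\psi\,(\sigma^*\ph)\,\chi=(\beta\sigma\beta')^*(\psi\ph\chi)\quad\text{for }\psi\in\cC_\beta,\ \chi\in\cC_{\beta'}.
\end{equation}

\subsection{Arcs and polygons}\label{ss:arcs}

\subsubsection{Arc systems}
An \emph{arc} is an embedding $\gamma\colon[0,1]\to S\setminus Q$ that meets $\partial S$ transversely and exactly at its ends.
An \emph{arc system} $\Gamma$ is an at most countable set of disjoint arcs.
Its \emph{pieces} are the components of $S$ cut along $\Gamma$.
If $\Gamma=\{\gamma_1,\gamma_2,\dots\}$ is infinite, we cut along one arc at a time.
A piece is then the inverse limit of a sequence $R_1\leftarrow R_2\leftarrow\cdots$, where $R_k$ is a piece of $\{\gamma_1,\dots,\gamma_k\}$.
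The system is \emph{full} if every piece is a disc with at most one point of $Q$.

\begin{remark}
Cutting along infinitely many arcs is not spelled out in \cite{M26}.
Both there and here it matters only through the fact that a full system has a finite full subsystem, which we prove in Lemma~\ref{l:finite}.
\end{remark}

A \emph{grading} of an arc is a continuous real lift $\theta$ of the angle from $\eta$ to its tangent line.
An \emph{arc brane} is a triple $(\gamma,\theta,M)$ with $M\in\cC_{\gamma(0)}$.
An \emph{arc brane system} is a set of arc branes whose arcs form an arc system.
It is \emph{full} if this arc system is full and, for each of its arcs $\gamma$, the objects $M$ that occur on $\gamma$ generate the triangulated category $H^0\Tw\cC_{\gamma(0)}$.

\subsubsection{Boundary paths and words}
A \emph{boundary path} $y$ from $\gamma_0$ to $\gamma_1$ runs in $\partial S\setminus Q$, in the direction of the boundary orientation, from $\gamma_0(y_+)$ to $\gamma_1(y_-)$, where $y_\pm\in\{0,1\}$.
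It is taken up to reparametrisation.
The two constant paths at the ends of an arc are identified and denoted by $1$.
Prolonging $y$ along the two arcs gives a 1-morphism $\hat y\colon\gamma_0(0)\to\gamma_1(0)$.

At an end of a graded arc let $\theta^\partial\in(\theta,\theta+\pi)$ be the lift of the angle from $\eta$ to $T\partial S$.
The \emph{degree} of $y$ is $|y|=(\theta_1^\partial-\theta_0^\partial)/\pi\in\ZZ$, where the two lifts are compared by continuation along $y$.
It is additive under concatenation.
Replacing $\theta_i$ by $\theta_i-m_i\pi$ adds $m_0-m_1$ to it.

A \emph{word} is an expression $W=y^n|\cdots|y^1$ with $n\ge1$, in which the \emph{letter} $y^i$ is a boundary path from $\gamma_{i-1}$ to $\gamma_i$.
Put $\hat W=\hat y^n\cdots\hat y^1$.
The bar between $y^{i+1}$ and $y^i$ is \emph{flat} if these letters can be concatenated, that is, if $y^{i+1}_+=y^i_-$ or one of them is constant.
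Otherwise it is a \emph{jump}.
Writing two words next to each other with no bar, as in $VU$, means that the adjacent letters can be concatenated and have been.

\subsubsection{Polygons}
A \emph{polygon} is an orientation-preserving immersion $u\colon\Pi\to S$ of a disc with $2n$ corners, whose sides parametrise arcs and non-constant boundary paths alternately.
We call them \emph{arc sides} and \emph{boundary sides}.
We allow $n=0$, and then $u(\partial\Pi)\subset\partial S\setminus Q$.

Reading the boundary sides in order, starting after some arc side, gives a \emph{disc word} $D$.
Its bars are jumps, and it starts and finishes at opposite ends of the same arc.
The loop $\hat D$ is $u(\partial\Pi)$.
Applying $u$ to the 2-morphism of Lemma~\ref{l:sweep} for $F=u^{-1}(Q)$ gives $\sigma_D\colon\id\Rightarrow\hat D$.

\begin{lemma}\label{l:polygon}
Let $u\colon\Pi\to S$ be a polygon for a finite arc system.
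\begin{enumerate}
\item An interior point of a boundary side that maps to an end of an arc is joined to another such point by a unique \emph{diagonal}, a segment mapped homeomorphically onto that arc.
The diagonal cuts $\Pi$ into two polygons.
Conversely, two polygons that traverse an arc in opposite directions can be glued along it.
\item A polygon without diagonals is a piece.
Every polygon is determined by its boundary.
\item If the arc sides are graded and $y^n|\cdots|y^1$ is a disc word of $u$, then $\sum_i|y^i|=n-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For each arc $\gamma$ the map $u^{-1}(\gamma)\to\gamma$ is a finite covering.
Its sheets are disjoint segments, each an arc side or a diagonal.
Two polygons that traverse $\gamma$ in opposite directions lie on opposite sides of it, so their union is immersed.

(2) Without diagonals, $u$ is a covering of a piece, and it has one sheet because $\chi(\Pi)=1$.
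In general, the diagonals divide $\Pi$ into copies of pieces arranged along a tree.
A lift of $u$ to the universal cover maps this tree locally injectively, hence injectively, to the tree dual to the lifted arcs.
So the lift is an embedding, and its boundary determines it.

(3) Follow the angle $\phi$ from $u^*\eta$ to the tangent of $\partial\Pi$ once around, turning left at the corners.
It increases by $2\pi$, since $u^*\eta$ is defined on all of $\Pi$.
Write the grading of the $i$th arc side as $\phi+k_i\pi$ for $0\le i\le n$.
Then $|y^i|=1+k_i-k_{i-1}$ and $k_n=k_0-2$.
\end{proof}

\subsection{The category of an arc brane system}\label{ss:category}

\begin{defn}
A \emph{reduction} $r\colon W\to y^0$ of a word to a single letter is one of the following, where $D$ is a disc word and $x$ a boundary path.
It comes with an integer $\eps(r)$ and a 2-morphism $\sigma_r\colon\hat y^0\Rightarrow\hat W$.
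\[
\begin{array}{c|ccc}
r & y^2|y^1\to y^2y^1\ \text{(flat bar)} & \quad xD\to x\quad & \quad Dx\to x\quad\\ \hline
\eps(r) & |y^1| & 0 & |x|\\
\sigma_r & \id & \hat x\sigma_D & \sigma_D\hat x
\end{array}
\]
For constant $x$ the last two count as one reduction.
\end{defn}

The objects of $\cV_\bGamma$ are the elements $X_i=(\gamma_i,\theta_i,M_i)$ of $\bGamma$, and
\[
\cV_\bGamma(X_0,X_1)=\bigoplus_y\cC_{\hat y}(M_0,M_1)[-|y|],
\]
where $y$ runs over the boundary paths from $\gamma_0$ to $\gamma_1$.
We write an element of a summand as $\ph\,y$.
For $W=y^n|\cdots|y^1$ set
\begin{equation}\label{e:mu}
\mu^n(\ph^ny^n,\dots,\ph^1y^1)=\sum_{r\colon W\to y^0}(-1)^{\kappa+\eps(r)+\omega(r)}\,\sigma_r^*(\ph^n\cdots\ph^1)\,y^0,
\end{equation}
with the additional term $(-1)^{|\ph^1|+|y^1|}(d\ph^1)\,y^1$ if $n=1$.
Here
\[
\kappa=\sum_{1\le i<j\le n}|\ph^i|(|y^j|-1),\qquad \omega(r)=\sum_{i=0}^ny^i_-|y^i|.
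\]
In $\omega$, a constant path is placed at the end of its arc where it is concatenated.
When this leaves a choice, the parity of $\eps+\omega$ does not depend on it.

\begin{remark}
This is the definition of \cite[\S1.2.2]{M26} in different notation.
There the summand for $y$ is written in the fibre at the end of $y$, and we have moved it to $\gamma_1(0)$ by the transition functor along $\gamma_1$, which is an isomorphism of dg-categories.
The three reductions are cases (2), (3), (4) of that definition.
For the orientations of arcs specified in those cases $\eps+\omega$ is even, and the dependence of $\omega$ on the orientations is rule (5) there.
\end{remark}

For an arc system $\Gamma$ let $\cV(\Gamma)$ be $\cV_\bGamma$ for the set of \emph{all} arc branes on $\Gamma$.
Formula \eqref{e:mu} involves only the branes $X_0,\dots,X_n$.
So every inclusion of arc brane systems gives a full inclusion that preserves all operations.

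\section{\texorpdfstring{$A_\infty$}{A-infinity}-relations}\label{s:relations}
Fix an arc system $\Gamma$.
In \S\ref{ss:normal} we pass to one grading per arc and remove $\omega$.
In \S\ref{ss:double} we construct the pairing, and in \S\ref{ss:proof1} we deduce the relations.

\subsection{Gradings and orientations}\label{ss:normal}
Choose one grading on each arc of $\Gamma$.
Let $\cU$ have as objects the arc branes with these gradings, with the morphisms and operations of \S\ref{ss:category}, except that $\omega$ is omitted from \eqref{e:mu}.

\begin{lemma}\label{l:normal}
If $\cU$ is a strictly unital $A_\infty$-category, then so is $\cV(\Gamma)$.
\end{lemma}

\begin{proof}
Add formal shifts $X[m]$ to $\cU$, and let the operation on $X_0[m_0],\dots,X_n[m_n]$ be $(-1)^{m_0}\mu^n$.
This is again a strictly unital $A_\infty$-category.
Indeed, in the relation $\dagger_i$ changes by $m_0+m_i$ and the two operations contribute $m_0$ and $m_i$, while the unit of $X[m]$ is $(-1)^m$ times that of $X$.

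We identify it with $\cV(\Gamma)$.
Send $(\gamma,\theta-m\pi,M)$ to $(\gamma,\theta,M)[m]$, and multiply a morphism $\ph\,y$ from shift $m$ to shift $m'$ by $(-1)^g$, where
\[
g=y_-|y|+m'|\ph|+my_++m'(1+y_-)
\]
and $|y|$ is the degree in $\cV(\Gamma)$.
For constant $y$ we have $g=m'(1+|\ph|)$ at either end of the arc, so this is well defined.

Sum $g$ over the inputs and the output of a term of \eqref{e:mu}.
The first summand of $g$ gives $\omega$.
The second gives $\sum_{i\ge1}(m_i+m_n)|\ph^i|$, which is the change in $\kappa$ caused by the shifts.
The last two give
\[
m_0(y^0_++y^1_+)+m_n(y^0_-+y^n_-)+\sum_{0<i<n}m_i(1+y^i_-+y^{i+1}_+).
\]
For the three reductions this equals $m_1$, $m_0$, $m_n$ respectively, while $\eps$ changes by $m_0+m_1$, $0$, $m_0+m_n$.
In each case $m_0$ is left over, as required.
For the term with $d$, the sum of $g$ is $m_1$ and $|y^1|$ changes by $m_0+m_1$, which again leaves $m_0$.
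\end{proof}

\subsection{Double reductions}\label{ss:double}
Use the chosen gradings, give each bar degree $-1$, and let the degree of a part of a word be the sum of the degrees of its paths and bars.
By Lemma~\ref{l:polygon}\,(3) a disc word has degree $-1$.
Thus every reduction erases a block of degree $-1$, and $\eps$ is the degree of what stands to the right of that block.

A \emph{double reduction} of $W$ first reduces a string of consecutive letters, and then reduces the whole resulting word to a letter $y^0$, the \emph{result}.
The sign of a step is $-1$ to the degree of everything to the right of the erased block, and the \emph{sign} of a double reduction is the product over its two steps.
Its \emph{2-morphism} $\hat y^0\Rightarrow\hat W$ is the composite of the two $\sigma_r$, that of the first step being whiskered by the letters outside the string.

\begin{prop}\label{p:pairs}
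The double reductions of a word can be arranged in pairs with the same result, the same 2-morphism, and opposite signs.
\end{prop}

\begin{proof}
Let $W=y^n|\cdots|y^1$.
Only the arcs $\gamma_0,\dots,\gamma_n$ are involved, so we may assume that $\Gamma$ is finite.
We use two observations.
\begin{itemize}
\item[(a)] If two disjoint blocks can be erased in either order, then the two orders form a pair as required.
The signs are opposite because the blocks are odd, and the 2-morphisms agree by the interchange law.
\item[(b)] Reducing a string $xD$ or $Dx$ to a non-constant $x$ moves one endpoint of the string to the opposite end of its arc.
So a bar adjacent to $D$ changes from flat to jump or conversely, and the other remaining bars keep their type.
\end{itemize}
Double reductions that erase two bars are paired by (a), since concatenation is associative.
In all others some step erases a disc word, and the string reduced in this step has no constant letters and no flat bars.
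If $W$ has no constant letters, then by (b) it has at most one flat bar.
This leaves three cases.

\smallskip
\emph{Case 1: $W$ has a constant letter.}
The other step must erase a bar next to this letter.
If the letter is $y^1$ or $y^n$, the two steps can be made in either order, and (a) applies.
Otherwise the bar is erased first.
The two choices of bar give the same word with opposite signs, and we pair them.

\smallskip
\emph{Case 2: $W=V|U$ has no constant letters, and the displayed bar is its only flat bar.}
We match the double reductions that erase the bar first with those that erase a disc word first.
Take one of the former.
Let $D$ be the disc word that it erases from $VU$, and $p$ the place where the bar stood.

Suppose that $p$ is not strictly inside $D$.
Then $W=y^n|xD$ or $W=Dx|y^1$, and (a) applies.
By (b), every double reduction that erases a disc word and then a bar is obtained in this way.

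Suppose that $p$ is strictly inside $D$.
The diagonal starting at $p$ cuts the polygon of $D$ in two.
Accordingly $D=BEA$, where $E$ and $D'=B|A$ are disc words, and in $W$ this part reads
\[
B\,E|A\qquad\text{or}\qquad B|E\,A.
\]
The partner erases $E$ and then $D'$.
It has the same result, and the second steps have the same sign.
The first steps erase adjacent odd blocks, so their signs are opposite.
The 2-morphisms agree by Lemma~\ref{l:sweep}, applied to the polygon of $D$.

Conversely, suppose that a double reduction erases disc words $E$ and then $D'$.
By (b) the flat bar is adjacent to $E$, and it becomes a bar of $D'$.
The two polygons traverse the arc at this bar in opposite directions, and gluing them recovers $D$.
So the matching is a bijection.

\smallskip
\emph{Case 3: $W$ has no constant letters and no flat bars.}
The first step erases a disc word $D$.
If the second step erases a bar, this bar has become flat, so it is adjacent to $D$.
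If the second step erases a disc word $D'$, no bar has become flat, so $D$ stands at one end of $W$.
When $W=D'xD$ or $W=DxD'$, with $x$ possibly constant, (a) applies.
Four types remain; the last row of the table is explained below.
\[
\begin{array}{c|cccc}
 & \text{(i)} & \text{(ii)} & \text{(iii)} & \text{(iv)}\\ \hline
W & \quad y^n|Dx\quad & \quad xD'D,\ x\ne1\quad & \quad xD|y^1\quad & \quad DD'x,\ x\ne1\quad\\
\text{result} & y^nx & x & xy^1 & x\\
\text{sign} & + & + & - & -\\
\text{position} & a\le0 & a>0 & b\ge c & b<c
\end{array}
\]
Let $\Pi$ be the polygon of $D$ in types (i) and (iii).
In types (ii) and (iv) let it be the polygon glued from those of $D$ and $D'$ along the arc at which both start.
In all four types $\Pi$ has one arc side for each bar of $W$.

Let $n\ge2$.
Then $\Pi$ has a disc word $z|y^{n-1}|\cdots|y^2$ (just $z$ if $n=2$), where $z$ starts where $y^n$ starts and finishes where $y^1$ finishes.
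Lift these three paths to the universal cover $\RR$ of their boundary circle as
\[
z=[0,c],\qquad y^1=[a,c],\qquad y^n=[0,b].
\]
In each type $a<b$, the result is $[a,b]$, and the inequality in the last row holds.

Conversely, fix such a $z$ with $a<b$.
If $a\le0$, then $y^1=zx$, which gives one double reduction of type (i).
If $a>0$, then $y^1$ starts in the interior of $z$.
The diagonal at that point cuts $\Pi$ into two polygons, which gives one double reduction of type (ii).
In the same way, comparing $b$ with $c$ gives exactly one of type (iii) or (iv).
So $z$ arises from exactly two double reductions, and they have the same result and opposite signs.
Their 2-morphisms insert a lap around $\Pi$ at the beginning and at the end of the interval $J=[a,b]\cap[0,c]$ respectively.
Up to whiskering by the rest of $[a,b]$, both come from 2-morphisms in $\Pi$ from $\hat J$ to $\hat J$ with one extra lap.
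They agree by Lemma~\ref{l:sweep}.

Finally, let $n=1$.
Only types (ii) and (iv) occur, and $\Pi$ has no corners, so it is a disc component of $S$ with no point of $Q$ on its boundary.
In such a component each of the two types occurs exactly once if $y^1$ is longer than a full lap, and otherwise neither occurs.
Both results are $y^1$ shortened by one lap, and Lemma~\ref{l:sweep} applies as before.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}\,(1)}\label{ss:proof1}
Since $\cV_\bGamma$ is full in $\cV(\Gamma)$, by Lemma~\ref{l:normal} it suffices to treat $\cU$.
A reduction raises the degree of a word by one, so $\mu^n$ has degree $2-n$.
The constant paths with coefficient $\id$ are strict units by \eqref{e:mu}, because a reduction of a word with a constant letter can only erase a bar.

Consider the $A_\infty$-relation for $a^k=\ph^ky^k$.
Put $f_k=|\ph^k|$ and $s_k=|y^k|-1$, so that $\kappa=\sum_{k<l}f_ks_l$ and $\dagger_i=\sum_{k\le i}(f_k+s_k)$.

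The terms without $d$ correspond to the double reductions of $W=y^n|\cdots|y^1$.
If the first step is $y^j|\cdots|y^{i+1}\to x$, then $|x|-1=s_{i+1}+\dots+s_j+1$.
Hence the exponents $\kappa$ of the two operations add up to $\kappa+\sum_{k\le i}f_k$.
Adding $\dagger_i$ leaves $\kappa+\sum_{k\le i}s_k$, and the last sum is the degree of the part of $W$ to the right of the string.
So the sign of the term is $(-1)^\kappa$ times the sign of the double reduction.
By \eqref{e:whisker} its coefficient is $\sigma^*(\ph^n\cdots\ph^1)$, where $\sigma$ is the 2-morphism of the double reduction.
These terms cancel by Proposition~\ref{p:pairs}.

A term with one $d$ is a multiple of $\sigma_r^*(\ph^n\cdots d\ph^k\cdots\ph^1)\,y^0$ for a reduction $r$ of $W$, and it arises twice.
Omit the common exponent $\kappa+\eps(r)$.
If $d$ is applied last, the Leibniz rule gives the exponent
\[
\sum_lf_l+|y^0|+\sum_{l>k}f_l=\sum_{l\le k}f_l+\sum_ls_l.
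\]
If $d$ is applied first, the exponent is
\[
\dagger_{k-1}+(f_k+s_k+1)+\sum_{l>k}s_l=\sum_{l\le k}f_l+\sum_ls_l+1.
\]
So these terms cancel too.
The term with two $d$'s vanishes because $d^2=0$. \qed

\section{Independence of the arc system}\label{s:invariance}
In \S\ref{ss:generation} we show that enlarging a full system does not change the triangulated envelope.
In \S\ref{ss:surgery} we connect any two full arc systems by inclusions, and in \S\ref{ss:proof2} we finish the proof.

\subsection{Generation}\label{ss:generation}
Let $\cA$ be a strictly unital $A_\infty$-category.
A twisted complex is a finite formal sum of shifted objects of $\cA$ with a strictly triangular endomorphism $\delta$ of degree one such that $\sum_k\mu^k(\delta,\dots,\delta)=0$.
The operations of $\Tw\cA$ are obtained by inserting $\delta$ in all possible ways.
We use the following standard facts, see \cite[\S3]{S08} and, over a commutative ring, \cite{BLM08}.
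The category $\Tw\cA$ is strictly unital, $H^0\Tw\cA$ is triangulated, every twisted complex is an iterated extension of its terms, and strictly unital functors induce exact functors on $H^0\Tw$.

We say that a full subcategory $\cB\subset\cA$ \emph{generates} $\cA$ if all objects of $\cA$ are obtained from $\cB$ by shifts, cones, and isomorphisms in $H^0\Tw\cA$.
The inclusion $\Tw\cB\subset\Tw\cA$ is then a homotopy equivalence.
Indeed, it is the identity on morphism complexes, and its essential image in $H^0\Tw\cA$ is a triangulated subcategory containing $\cA$.

\begin{lemma}\label{l:branes}
If $\bGamma$ is a full arc brane system with set of arcs $\Gamma$, then $\cV_\bGamma$ generates $\cV(\Gamma)$.
\end{lemma}

\begin{proof}
Two branes that differ only in grading are isomorphic up to shift, since the constant paths with coefficient $\id$ give closed morphisms between them that are mutually inverse up to sign.
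For fixed $(\gamma,\theta)$, formula \eqref{e:mu} shows that $M\mapsto(\gamma,\theta,M)$, $\ph\mapsto\ph\,1$ is a strict unital functor $\cC_{\gamma(0)}\to\cV(\Gamma)$.
It induces an exact functor on $H^0\Tw$, and the objects chosen on $\gamma$ generate its source.
\end{proof}

\begin{lemma}\label{l:face}
Let $\Gamma$ be a finite arc system and $P$ a piece that is a disc disjoint from $Q$, with arc sides $\gamma_0,\dots,\gamma_{n-1}$ in order.
Then every brane $X_0$ on $\gamma_0$ is isomorphic in $H^0\Tw\cV(\Gamma)$ to a twisted complex of branes on $\gamma_1,\dots,\gamma_{n-1}$.
\end{lemma}

\begin{proof}
Let $D=y^n|\cdots|y^1$ be the disc word of $P$ that starts at $\gamma_0$, and $M_0$ the object of $X_0$.
For $0<i<n$ put $M_i=\cC(\hat y^i)M_{i-1}$ and $\ph^i=\id\in\cC_{\hat y^i}(M_{i-1},M_i)$.
Since $P$ misses $Q$, we can put $\ph^n=\cC(\sigma_D)_{M_0}^{-1}\in\cC_{\hat y^n}(M_{n-1},M_0)$.
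Let $a^i=\ph^iy^i$, with indices modulo $n$.
If $n=1$, then $\mu^1(a^1)$ is the unit up to sign, so $X_0\cong0$.

Let $n\ge2$.
Choose the gradings of $X_i=(\gamma_i,\theta_i,M_i)$ successively so that $|y^1|=0$ and $|y^i|=1$ for $1<i<n$.
Then $|y^n|=0$ by Lemma~\ref{l:polygon}\,(3).
The word $y^{i+k}|\cdots|y^{i+1}$ has no flat bars, and no arc ends in the interior of one of its letters.
So it has a reduction only if it is itself a disc word, whose polygon has no diagonals.
By Lemma~\ref{l:polygon}\,(2) that polygon is $P$, and $k=n$.
Thus
\begin{equation}\label{e:cyclic}
\mu^k(a^{i+k},\dots,a^{i+1})=0\ \text{ for }k\ne n,\qquad \mu^n(a^{i+n},\dots,a^{i+1})=\psi_i\,1.
\end{equation}
Here $\psi_i$ is a closed automorphism of $M_i$ of degree zero, because it is a composite of such isomorphisms.

By \eqref{e:cyclic}, $T=(X_1\oplus\dots\oplus X_{n-1},\ a^2+\dots+a^{n-1})$ is a twisted complex, the morphisms $a^1\colon X_0\to T$ and $a^n\colon T\to X_0$ are closed of degree zero, and
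\[
\mu^2_{\Tw}(a^n,a^1)=\psi_0,\qquad \mu^2_{\Tw}(a^1,a^n)=\diag(\psi_1,\dots,\psi_{n-1}).
\]
The first composite is invertible in $H^0$, and so is the second by the five lemma.
Hence $a^1$ is an isomorphism in $H^0\Tw\cV(\Gamma)$.
\end{proof}

\begin{prop}\label{p:add}
If $\Gamma_0\subset\Gamma$ are arc systems and $\Gamma_0$ is finite and full, then $\cV(\Gamma_0)$ generates $\cV(\Gamma)$.
\end{prop}

\begin{proof}
An arc $\gamma\in\Gamma\setminus\Gamma_0$ splits a piece of $\Gamma_0$ into two discs, at least one of which misses $Q$.
That disc has one side on $\gamma$ and its other arc sides on $\Gamma_0$.
Apply Lemma~\ref{l:face} to $\Gamma_0\cup\{\gamma\}$.
\end{proof}

\subsection{Surgery of arc systems}\label{ss:surgery}
Call a piece \emph{good} if it is a disc with at most one point of $Q$.
An arc cuts a good piece into good pieces, so adding arcs to a finite full system keeps it full.

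\begin{lemma}\label{l:finite}
Every full arc system has a finite full subsystem.
\end{lemma}

\begin{proof}
Otherwise K\"onig's lemma gives a sequence $R_1\leftarrow R_2\leftarrow\cdots$ in which $R_k$ is a piece of $\{\gamma_1,\dots,\gamma_k\}$ that is not good.
The first Betti number of $R_k$ and the number of points of $Q$ in it do not increase, so they are eventually constant.
From then on each step at most cuts off a disc, and the maps are homotopy equivalences.
The inverse limit thus has the same \v Cech cohomology and the same points of $Q$ as $R_k$ for large $k$.
It is a piece that is not good, a contradiction.
\end{proof}

\begin{lemma}\label{l:surgery}
Any two finite full arc systems $\Gamma,\Gamma'$ are connected by a zigzag of inclusions of finite full arc systems.
\end{lemma}

\begin{proof}
Two disjoint systems are connected through their union.
So we may replace $\Gamma'$ by a generic small push-off, and assume that it meets $\Gamma$ transversely and away from $\partial S$.
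We argue by induction on the number of intersection points.

If there are any, follow an arc of $\Gamma'$ that meets $\Gamma$ from one of its ends to the first intersection point.
Call this segment $s$, and let $\gamma\in\Gamma$ be the arc on which it finishes.
Its endpoint divides $\gamma$ into two halves.
Prolong each half by $s$ and push it slightly off $\gamma\cup s$, into the corner between $s$ and that half.
We obtain arcs $\gamma',\gamma''$, disjoint from each other and from $\Gamma$.
Together with $\gamma$ they bound a thin triangle that contains $s$ and misses $Q$.

The system $\Gamma\cup\{\gamma',\gamma''\}$ is full.
The triangle has only one side on $\gamma$, so removing $\gamma$ glues it to a different piece along that side.
The glued piece is good.
Hence all the systems in
\[
\Gamma\ \subset\ \Gamma\cup\{\gamma',\gamma''\}\ \supset\ (\Gamma\setminus\{\gamma\})\cup\{\gamma',\gamma''\}
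\]
are full, and the last has one intersection point fewer with $\Gamma'$ than the first.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}\,(2)}\label{ss:proof2}
Let $\Gamma$ be the set of arcs of $\bGamma$, and choose a finite full $\Gamma_0\subset\Gamma$ by Lemma~\ref{l:finite}.
By Lemma~\ref{l:branes} and Proposition~\ref{p:add} the inclusions
\[
\Tw\cV_\bGamma\ \subset\ \Tw\cV(\Gamma)\ \supset\ \Tw\cV(\Gamma_0)
\]
are homotopy equivalences.
In the same way $\Tw\cV_{\bGamma'}$ is homotopy equivalent to $\Tw\cV(\Gamma_0')$ for a finite full $\Gamma_0'$.
Lemma~\ref{l:surgery} connects $\Gamma_0$ to $\Gamma_0'$ by inclusions of finite full systems, and by Proposition~\ref{p:add} each of them induces a homotopy equivalence of triangulated envelopes. \qed

\end{document}
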